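\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Trace}{Trace}

\title[A four-vertex proof of Paulin's inequalities]{A four-vertex proof of Paulin's quadratic eigenvalue inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Paulin's sharp quadratic inequalities for the pairs $(\lambda_1, \lambda_2)$ and $(\lambda_2, \lambda_3)$ of largest eigenvalues of a graph, or of a symmetric matrix with entries in $[0,1]$.
His companion result for entries in $[-1,1]$ is obtained along the way.
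The main step is the bound $4 \Trace(M^3) - 3 \Trace(M^4) \le 1$ for $M = B/n$, where $B \in [-1,1]^{n \times n}$ is symmetric.
It follows by comparing the four triangles of $K_4$ with its three $4$-cycles.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the joint range of consecutive large eigenvalues of a graph.
For a simple graph on $n$ vertices with adjacency eigenvalues $\lambda_1 \ge \dotsb \ge \lambda_n$, put $s_i = (\lambda_i+1)/n$.
The bound $s_2 \le \frac12$ goes back to Hong \cite{Hong}, and $s_3 \le \frac13$ is a theorem of Tang \cite{Tang} (see \cite{STW} for the later eigenvalues).
The conjecture $\lambda_1 + \lambda_2 \le \frac87 n$ of Ebrahimi~B, Mohar, Nikiforov and Ahmady \cite{EMNA} was settled by Kumar, Liu, Monterde, Pragada and Tait \cite{KLMPT}, and sharpened to $s_1 + s_2 \le \frac87$ by Huang and Wei \cite{HW}.
Paulin \cite{Paulin} then found two quadratic inequalities which imply these bounds on $s_1, s_2, s_3$, and which describe the limit points of $(s_1,s_2)$ and $(s_2,s_3)$ exactly.

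Paulin's proof, the only earlier one known to us, passes to an extremal problem for weighted point sets in the plane.
He shows that a maximizer exists, derives its Lagrange equations, bounds its size by five, and examines the configurations that remain.
We replace this whole analysis by an inequality between the traces of a third and a fourth power (Proposition \ref{prop:trace}) and a comparison of power sums.
No extremal configuration is chosen or classified, and the only outside tools are the spectral theorem and the min-max principle, with its standard consequences (interlacing and continuity of eigenvalues).
The short deductions of Theorem \ref{thm:A} and Corollary \ref{cor:graphs} from Theorem \ref{thm:B} are adapted from \cite{Paulin}, and we give them in full.

For a real symmetric matrix $X$, we write $\lambda_k(X)$ for its $k$th largest eigenvalue, counted with multiplicity.
A \emph{probability vector} is a $p \in \R_{\ge 0}^n$ with $\sum_i p_i = 1$.
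For such a $p$ and for $X \in \R^{n \times n}$, let
\[
X_p = \bigl(X_{i,j} \sqrt{p_i p_j}\bigr)_{i,j=1}^n .
\]
Thus $X_p = X/n$ when $p$ is uniform.
We denote the all-ones matrix by $J$, the adjacency matrix of a graph $G$ by $A_G$, and the path on three vertices by $P_3$.

The results depend on each other as follows:
\[
\textrm{Prop.\ \ref{prop:trace}} \ \Longrightarrow \ \textrm{Thm.\ \ref{thm:B}} \ \Longrightarrow \ \textrm{Thm.\ \ref{thm:A}} \ \Longrightarrow \ \textrm{Cor.\ \ref{cor:graphs}}.
\]

\section{Statement of the results}

We begin with the main theorem.
For uniform $p$ it is \cite[Theorem 2.1]{Paulin}; general weights appear in \cite[Corollary 2.2]{Paulin}.

\begin{theorem}[Paulin] \label{thm:A}
Consider a symmetric $A \in [0,1]^{n \times n}$ with $n \ge 2$ and a probability vector $p$, and put $s_i = \lambda_i(A_p)$.
We have $0 \le s_1 \le 1$, $s_2 \le \frac12$, and
\begin{align}
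s_1^2 + s_1 s_2 + 2 s_2^2 &\le s_1 + s_2 && \textrm{whenever } s_2 \ge 0, \label{eq:12} \\
2 (s_2^2 + s_2 s_3 + s_3^2) &\le s_2 + s_3 && \textrm{whenever } n \ge 3 \textrm{ and } s_3 \ge 0. \label{eq:23}
\end{align}
\end{theorem}

For graphs the sign conditions can be dropped, and neither inequality can be improved.

\begin{corollary}[Paulin] \label{cor:graphs}
For a simple graph $G$ on $n \ge 2$ vertices, put $s_i = (\lambda_i(A_G)+1)/n$.
\begin{enumerate}
\item[(a)] The pair $(s_1,s_2)$ lies in
\[
\mathcal{R}_{1,2} = \{(a,b); \ 0 \le b \le a, \ a^2 + ab + 2b^2 \le a+b\}.
\]
\item[(b)] If $n \ge 3$ and $G \not\cong P_3$, then $(s_2,s_3)$ lies in
\[
\mathcal{R}_{2,3} = \{(a,b); \ 0 \le b \le a, \ 2(a^2 + ab + b^2) \le a+b\}.
\]
For $P_3$ the pair is $(\frac13, \frac{1-\sqrt2}{3})$, which still satisfies the quadratic inequality.
\item[(c)] Every point of $\mathcal{R}_{1,2}$ is a limit of pairs $(s_1,s_2)$, and every point of $\mathcal{R}_{2,3}$ is a limit of pairs $(s_2,s_3)$, along a sequence of graphs with $n \to \infty$.
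\end{enumerate}
\end{corollary}

Theorem \ref{thm:A} will be derived from its signed counterpart, which for uniform $p$ is \cite[Theorem 2.2]{Paulin}.

\begin{theorem}[Paulin] \label{thm:B}
Consider a symmetric $B \in [-1,1]^{n \times n}$ and a probability vector $p$.
Any two eigenvalues $\alpha = \lambda_i(B_p)$, $\beta = \lambda_j(B_p)$ with $i \neq j$ satisfy $\alpha^2 + \beta^2 \le 1$, and
\begin{equation} \label{eq:signed}
\alpha^2 + \alpha\beta + \beta^2 \le |\alpha+\beta| \qquad \textrm{whenever } \alpha\beta \ge 0.
\end{equation}
\end{theorem}

\begin{remark}
The linear bounds $s_1+s_2 \le \frac87$, $s_2+s_3 \le \frac23$ and $\alpha+\beta \le \frac43$ follow by means of the identities
\[
a^2+ab+2b^2 = \tfrac78 (a+b)^2 + \tfrac18 (a-3b)^2, \qquad a^2+ab+b^2 = \tfrac34 (a+b)^2 + \tfrac14 (a-b)^2.
\]
The bound $\alpha+\beta \le \frac43$ is the spectral form of Gr\"unbaum's conjecture on projection constants, proved by Chalmers and Lewicki \cite{CL}, and again by Basso \cite{Basso} and by Der\k{e}gowska and Lewandowska \cite{DL}.
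\end{remark}

The entries of $B$ enter the proof only through the next statement.

\begin{proposition} \label{prop:trace}
If $B \in [-1,1]^{n \times n}$ is symmetric, $p$ is a probability vector and $M = B_p$, then
\[
\Trace(M^2) \le 1 \qquad \textrm{and} \qquad 4 \Trace(M^3) - 3 \Trace(M^4) \le 1.
\]
\end{proposition}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:A} $\Rightarrow$ Corollary \ref{cor:graphs}]
Take $A = I + A_G$ and uniform $p$.
For (a) and (b) we need to check the signs of $s_2$ and $s_3$.
A graph $H \not\cong P_3$ on two or three vertices is a disjoint union of cliques, so $I + A_H$ is positive semidefinite.
By interlacing, $s_2 \ge 0$ always, and for $n \ge 3$ we have $s_3 \ge 0$ unless every triple of vertices induces $P_3$.
In that case the complement of $G$ has maximum degree at most $1$ and at most two components, so $G$ is $C_4$ or $P_3$.
For $C_4$ we have $s_3 = \frac14$.
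The spectrum of $P_3$ is $\sqrt2, 0, -\sqrt2$, which gives the stated pair, and $s_2+s_3 - 2(s_2^2+s_2s_3+s_3^2) = (3\sqrt2-4)/9 > 0$.

For (c) we use the same graphs as \cite{Paulin}, which extend the example of \cite{EMNA}.
Edgeless graphs give the origin, so let $0 \le b \le a$ with $a > 0$, and put $y = a(a-b)/(a+b)$.
Take disjoint sets $V_1, V_2, V_3$ of sizes $\lfloor bn \rfloor, \lfloor yn \rfloor, \lfloor bn \rfloor$, and let $H$ be the union of the cliques on $V_1 \cup V_2$ and $V_2 \cup V_3$.
The matrix $(I+A_H)/n$ is constant on each block $V_i \times V_j$, so its nonzero eigenvalues are those of a symmetric $3 \times 3$ matrix which tends to
\[
\begin{pmatrix} b & \sqrt{by} & 0 \\ \sqrt{by} & y & \sqrt{by} \\ 0 & \sqrt{by} & b \end{pmatrix}
\]
as $n \to \infty$.
This limit has characteristic polynomial $(t-b)(t^2 - (b+y)t - by)$.
By the choice of $y$, its roots are $a \ge b \ge 0 \ge -by/a$.
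Moreover
\[
2b+y = \frac{a^2+ab+2b^2}{a+b}, \qquad a+2b+y = \frac{2(a^2+ab+b^2)}{a+b}.
\]
So $H$ has at most $n$ vertices if $(a,b) \in \mathcal{R}_{1,2}$, and the disjoint union of $H$ and $K_{\lfloor an \rfloor}$ has at most $n$ vertices if $(a,b) \in \mathcal{R}_{2,3}$.
Complete the graph to order $n$ with isolated vertices, each of which contributes the normalized eigenvalue $1/n$.
Then $(s_1,s_2) \to (a,b)$ in the first case, and $(s_1,s_2,s_3) \to (a,a,b)$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} $\Rightarrow$ Theorem \ref{thm:A}]
We have $s_1 \ge (A_p)_{1,1} \ge 0$, and Theorem \ref{thm:B} applied to $A$ gives $s_1 \le 1$.
Let $B = 2A - J \in [-1,1]^{n \times n}$.
Since $2A_p - B_p = J_p$ has rank one, interlacing gives $2 s_{k+1} \le \lambda_k(B_p)$ for $k < n$.
In particular $2 s_2 \le \lambda_1(B_p) \le 1$.

To prove \eqref{eq:23}, let $s_3 \ge 0$; we may assume $s_2 > 0$.
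The symmetric function $h(x,y) = (x^2+xy+y^2)/(x+y)$ is nondecreasing in each variable on $\R_{\ge 0}^2 \setminus \{(0,0)\}$, because $\partial h/\partial x = 1 - y^2/(x+y)^2 \ge 0$.
Hence \eqref{eq:signed} gives
\[
h(2s_2, 2s_3) \le h\bigl(\lambda_1(B_p), \lambda_2(B_p)\bigr) \le 1,
\]
which is \eqref{eq:23}.

To prove \eqref{eq:12}, let $s_2 \ge 0$, and put
\[
A' = \begin{pmatrix} A & 0 \\ 0 & 1 \end{pmatrix}, \quad q = \frac{(p_1, \dotsc, p_n, s_1)}{1+s_1}, \quad \textrm{so that} \quad A'_q = \frac{1}{1+s_1} \begin{pmatrix} A_p & 0 \\ 0 & s_1 \end{pmatrix}.
\]
Here $\lambda_2(A'_q) = s_1/(1+s_1)$ and $\lambda_3(A'_q) = s_2/(1+s_1)$.
So \eqref{eq:23} for $A'_q$ reads $2(s_1^2+s_1s_2+s_2^2) \le (1+s_1)(s_1+s_2)$, and this is \eqref{eq:12}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace} $\Rightarrow$ Theorem \ref{thm:B}]
Write $M = B_p$.
First, $\alpha^2+\beta^2 \le \Trace(M^2) \le 1$.
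Suppose that \eqref{eq:signed} fails.
After changing the sign of $B$ if necessary, $\alpha, \beta \ge 0$, and $c = (\alpha+\beta)/(\alpha^2+\alpha\beta+\beta^2)$ lies in $(0,1)$.
Multiplying $B$, and with it $M$, $\alpha$, $\beta$, by $c$, we arrange that
\[
\alpha^2+\alpha\beta+\beta^2 = \alpha+\beta > 0 \qquad \textrm{and} \qquad \Trace(M^2) < 1.
\]

Let $\gamma = 1-\alpha-\beta$ and $d = \alpha\beta\gamma$.
The displayed equality says that $\alpha\beta + (\alpha+\beta)\gamma = 0$.
Therefore $\gamma \le 0$, and $\alpha, \beta, \gamma$ are the roots of $t^3 = t^2 + d$.
Their power sums $\sigma_k = \alpha^k+\beta^k+\gamma^k$ are
\[
\sigma_1 = \sigma_2 = 1, \qquad \sigma_3 = \sigma_2 + 3d = 1+3d, \qquad \sigma_4 = \sigma_3 + d\sigma_1 = 1+4d.
\]

Let $\mu$ run over the other $n-2$ eigenvalues of $M$.
From $\Trace(M^2) < 1 = \sigma_2$ we get $\sum \mu^2 < \gamma^2$.
Thus $\gamma < 0$ and $|\mu| < |\gamma|$ for every $\mu$, so
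\[
\sum \mu^3 \ge \gamma \sum \mu^2 > \gamma^3, \qquad \sum \mu^4 \le \gamma^2 \sum \mu^2 < \gamma^4.
\]
Consequently $4\Trace(M^3) - 3\Trace(M^4) > 4\sigma_3 - 3\sigma_4 = 1$, contrary to Proposition~\ref{prop:trace}.
\end{proof}

\section{Proof of Proposition \ref{prop:trace}}

Assign numbers $x_{uv} \in [-1,1]$, $1 \le u < v \le 4$, to the edges of $K_4$, and add up their products along the four triangles and along the three $4$-cycles:
\begin{align*}
T &= x_{12}x_{23}x_{13} + x_{12}x_{24}x_{14} + x_{13}x_{34}x_{14} + x_{23}x_{34}x_{24}, \\
Q &= x_{13}x_{23}x_{24}x_{14} + x_{12}x_{23}x_{34}x_{14} + x_{12}x_{24}x_{34}x_{13}.
\end{align*}
We claim that $T - Q \le 1$.
As $T-Q$ is affine in each variable separately, it suffices to check this when every $x_{uv}$ is $\pm 1$.
Call the first three terms of $T$, in order, $a, b, c \in \{-1,1\}$.
Since $x_{uv}^2 = 1$, the fourth term is $abc$, and the terms of $Q$ are $ab$, $ac$, $bc$.
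Hence
\begin{equation} \label{eq:K4}
1 - T + Q = (1-a)(1-b)(1-c) \ge 0,
\end{equation}
as claimed.

Now draw indices $i_1, i_2, i_3, i_4$ independently with distribution $p$ (they need not be distinct).
For $k = 2, 3, 4$, expanding the trace gives
\[
\Trace(M^k) = \mathbb{E}\bigl[B_{i_1,i_2} B_{i_2,i_3} \dotsm B_{i_k,i_1}\bigr].
\]
Taking $x_{uv} = B_{i_u,i_v}$, we conclude that
\[
\Trace(M^2) = \mathbb{E}[x_{12}^2] \le 1, \qquad 4\Trace(M^3) - 3\Trace(M^4) = \mathbb{E}[T-Q] \le 1.
\]
This proves the proposition. \qed

\section*{Acknowledgement}

The two theorems and the corollary are due to Paulin \cite{Paulin}.
We have also taken from his article the passage to $2A-J$, the extra weighted point that turns \eqref{eq:23} into \eqref{eq:12}, and the cubic with roots $\alpha$, $\beta$, $1-\alpha-\beta$.
Proposition \ref{prop:trace} was suggested, through Newton's identities, by the vanishing coefficients of the characteristic polynomial in his five-point case.
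The parity rule behind \eqref{eq:K4}, that the four triangle signs of a signed $K_4$ have product $1$, is the classical defining property of two-graphs \cite{Seidel}.
The two-graphs in which no four points span four negative triangles, so that \eqref{eq:K4} always vanishes, were classified by Frankl and F\"uredi \cite{FF}.
Basso \cite{Basso} used their classification to prove Gr\"unbaum's conjecture; the proof above does not need it.

\end{document}
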